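\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{observation}[proposition]{Observation}

\def\ot{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}


\begin{document}
\title[Non-semisimple Hopf actions via superpotentials]
{Non-semisimple Hopf algebra actions on\\
Artin-Schelter regular algebras via superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be the Hopf algebra of dimension $p^2$ attached to the
nonabelian restricted Lie algebra of dimension two. We give a short
proof of the Chen-Wang-Zhang classification of inner-faithful
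$U$-actions on three-dimensional noetherian Koszul Artin-Schelter
regular algebras. The proof also supplies one case in characteristic
two that is absent from the original list.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

In noncommutative invariant theory, Artin-Schelter (AS) regular algebras
\cite{AS, ATV1, ATV2} take the place of polynomial rings, and finite
dimensional Hopf algebras take the place of finite groups. The theory is
best developed for semisimple Hopf algebras, see \cite{Ki}.
Classifications of non-semisimple actions can be found in
\cite{CKWZ, CGW} in characteristic zero, and in the work of Chen, Wang
and Zhang \cite{CWZ} in positive characteristic. The aim of this paper
is to give a short and complete proof of the main result of \cite{CWZ}.

We work over a field $\Bbbk$ of characteristic $p>0$, with prime field
${\mathbb Z}_p$, and write $[a,b]=ab-ba$.

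\begin{definition}
\label{def0.1}
Let $U$ be the Hopf algebra with primitive generators $u,w$ and relations
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
u^p=0,\qquad w^p=w,\qquad [w,u]=u.
\end{equation}
For $1\leq l\leq p$ and $i\in{\mathbb Z}_p$, let $M(l,i)$ be the
$U$-module with {\it standard basis} $x_1,\dots,x_l$, where
$$w(x_n)=(i+n-1)x_n,\qquad u(x_n)=x_{n+1},\qquad x_{l+1}:=0.$$
A standard basis of $M(2,i)\oplus M(1,j)$ is written $x_1,x_2,y$.
\end{definition}

An action on a graded algebra $T$ is {\it homogeneous} if it preserves
the grading, and {\it inner-faithful} if no nonzero Hopf ideal
annihilates $T$. For $\lambda\in\Bbbk^{\times}$, the pair
$(\lambda u,w)$ also satisfies \eqref{E0.1.1}. Passing to this pair
replaces $x_n$ by $\lambda^{n-1}x_n$ and does not change $i$ or $j$.
By a {\it change of basis} we mean a choice of standard basis, possibly
after such a rescaling of $u$.

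We first record the answer in global dimension two.

\begin{proposition}[{\cite[Proposition 3.2]{CWZ}}]
\label{pro0.2}
Suppose $U$ acts inner-faithfully and homogeneously on a noetherian
Koszul AS regular algebra $T$ of global dimension two. Then
$T_1=M(2,i)$ for some $i$, and $T=\Bbbk[x_1,x_2]$. The fixed subring
$T^U$ is $\Bbbk[x_1^p,x_2]$ if $i=-1$, and $\Bbbk[x_1^p,x_2^p]$ otherwise.
\end{proposition}

The main theorem is \cite[Theorem 0.5]{CWZ}, with the same numbering of
cases and with the correction explained in Remark \ref{rem0.4}(1).

\begin{theorem}
\label{thm0.3}
Assume that $\Bbbk$ is algebraically closed. Suppose $U$ acts
inner-faithfully and homogeneously on a noetherian Koszul AS regular
algebra $T$ of global dimension three, and put $V=T_1$. After a change
of basis, the module $V$ and the defining relations of $T$ are as in one
of the following cases.
\begin{enumerate}
\item[(1)]
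$V=M(3,i)$ or $V=M(2,i)\oplus M(1,j)$, and $T$ is the commutative
polynomial ring $\Bbbk[V]$.
\item[(2)]
$p=3$ and $V=M(3,i)$, with relations
$$[x_2,x_1]+x_3^2,\qquad [x_3,x_1],\qquad [x_3,x_2].$$
\end{enumerate}
In all remaining cases $V=M(2,i)\oplus M(1,j)$, and the parameters are
$a\in\Bbbk^{\times}$, $b,c,d,e\in\Bbbk$ and $\epsilon\in\{0,1\}$.
\begin{enumerate}
\item[(3)]
$j=i+1$, with relations
$$x_1x_2+[x_1,y],\qquad [x_2,x_1],\qquad x_2^2+[x_2,y].$$
\item[(4)]
$(i-j)(2i+1-2j)\neq 0$, with relations
$$yx_1+ax_1y,\qquad yx_2+ax_2y,\qquad [x_2,x_1].$$
\item[(5)]
$2i+1-2j=0$ and $\epsilon(a^2-1)=0$, with relations
$$yx_1+ax_1y,\qquad yx_2+ax_2y,\qquad [x_2,x_1]+\epsilon y^2.$$
\item[(6)]
$i=j$ and $(a+1)(b-\epsilon)=0$, with relations
$$yx_1+ax_1y+by^2,\qquad yx_2+ax_2y,\qquad [x_2,x_1]+\epsilon x_2y.$$
\item[(7)]
$j=i+2$, $c=d=0$ unless $p=2$, and $b=0$ unless $p=3$, with relations
$$[y,x_2],\qquad [x_1,x_2]+cx_2y+by^2,\qquad x_2^2+[y,x_1]+dy^2.$$
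\item[(8)]
$p=2$ and $i=j$, with relations
$$[y,x_2],\qquad x_1^2+y^2+ex_2^2,\qquad [x_1,x_2].$$
\item[(9)]
$p=2$, $i\neq j$ and $(b,c)\in\{(0,0),(0,1),(1,0)\}$, with relations
$$[y,x_2]+by^2,\qquad x_1^2+cx_2y+y^2+ex_2^2,\qquad [x_1,x_2].$$
\item[(10)]
$p=2$ and $i\neq j$, with one of the two sets of relations
\begin{enumerate}
\item[(10a)]
$x_1^2+c[x_2,y]+y^2,\qquad [x_1,x_2],\qquad x_2^2+[x_2,y]$;
\item[(10b)]
$x_1^2+[x_2,y]+ey^2,\qquad [x_1,x_2],\qquad x_2^2+y^2$.
\end{enumerate}
\end{enumerate}
Conversely, each case defines a noetherian Koszul AS regular algebra of
global dimension three with an inner-faithful homogeneous $U$-action.
\end{theorem}

The proof in \cite{CWZ} searches for the relation space $R$ among the
submodules of $V\ot V$, starting from the decomposition of tensor
products of $U$-modules. Candidates are then tested by resolving overlap
ambiguities and by examining Koszul duals. In characteristic two the
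test is \cite[Lemma 3.8]{CWZ}, whose proof of several pages is omitted
there.

We use instead the {\it superpotential} $\omega$, which spans the line
$(V\ot R)\cap(R\ot V)$. Being nilpotent, $u$ kills $\omega$, and this one
equation determines how $u$ acts on $R$. Three cases result. In two of
them, the unknown coefficients are found by comparing $\omega$ with its
cyclic rotation. The third needs one identity in degree three. No tensor
decompositions or Koszul duals are required.

\begin{remark}
\label{rem0.4}
We make the relation to earlier work precise.
\begin{enumerate}
\item[(1)]
All references to \cite{CWZ} are to the arXiv version. Part (9) there
does not allow $(b,c)=(0,0)$. This value has to be included, see
Observation \ref{obs3.1}. It gives a new action on an algebra from part
(8), so the list of underlying algebras is exactly that of \cite{CWZ}.
\item[(2)]
The tensor $\omega$ goes back to Artin and Schelter \cite{AS}; see
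\cite{DV} for the general theory. That symmetries of $T$ preserve
$\Bbbk\omega$ is also known, see Mori and Smith \cite{MS} for
automorphisms and Crawford \cite{Cr} for semisimple Hopf actions. The
closest use of this fact is by Buzaglo and Rogalski \cite{BR}, who
classify nonabelian group gradings of three-dimensional AS regular
algebras in characteristic zero.
\item[(3)]
From \cite{CWZ} we keep the use of the eigenvalues of $w$ and of the
absence of zero divisors, as well as the argument for Proposition
\ref{pro0.2}. Our identity \eqref{E2.3.3} is a form of the overlap
computation in \cite[Lemma 3.10]{CWZ}, with one more term. No result of
\cite{CWZ} is assumed.
\end{enumerate}
\end{remark}

Section \ref{sec1} contains the facts about $\omega$ that we need.
Proposition \ref{pro0.2} and Theorem \ref{thm0.3} are proved in Section
\ref{sec2}, and Section \ref{sec3} comments on the statement.

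\section{Preliminaries and the superpotential}
\label{sec1}

A connected graded algebra $T$ is {\it AS regular} of dimension $d$ if
it has global dimension $d$ and finite Gelfand-Kirillov dimension, and
if, on both sides, $\Ext^n_T(\Bbbk,T)$ is zero for $n\neq d$ and
one-dimensional for $n=d$. We use three standard results.
\begin{enumerate}
\item[(A)]
A noetherian AS regular algebra whose global and Gelfand-Kirillov
dimensions are equal and at most four is a domain
\cite[Theorem 3.9]{ATV2}.
\item[(B)]
Let $C$ be noetherian Koszul AS regular of dimension $d$, let $\sigma$
be a graded automorphism of $C$, and let $D$ be a $\sigma$-derivation
of degree one. Then the Ore extension $C[s;\sigma,D]$, in which
$\deg s=1$ and $sr=\sigma(r)s+D(r)$ for $r\in C$, is noetherian Koszul
AS regular of dimension $d+1$. See \cite[Theorem 1.2.9]{MR}, \cite{Ph}
and \cite[Corollary 3.11]{SWZ}.
\item[(C)]
Every nonzero Hopf ideal of the restricted enveloping algebra of a
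restricted Lie algebra ${\mathfrak g}$ contains a nonzero element of
${\mathfrak g}$ \cite[Lemma 5.3.3 and Proposition 5.5.3]{Mo}. For $U$
we have ${\mathfrak g}=\Bbbk u\oplus\Bbbk w$.
\end{enumerate}
Only (A) is needed to show that the list in Theorem \ref{thm0.3} is
complete.

We omit the symbol $\ot$ between elements of the free algebra
$\Bbbk\langle V\rangle$. A {\it product} is a nonzero tensor $vv'$ with
$v,v'\in V$. The next lemma is well known \cite{AS, DV}. We include the
proof to make clear that the characteristic plays no role.

\begin{lemma}
\label{lem1.1}
Let $\Bbbk$ be algebraically closed and let $T=\Bbbk\langle V\rangle/(R)$,
with $R\subseteq V\ot V$, be noetherian Koszul AS regular of dimension three.
\begin{enumerate}
\item[(1)]
$\dim V=\dim R=3$ and $\dim T_3=10$.
\item[(2)]
$(V\ot R)\cap(R\ot V)$ is a line $\Bbbk\omega$. If $v_1,v_2,v_3$ is a
basis of $V$ and $\omega=\sum v_nr_n$, then $r_1,r_2,r_3$ is a basis of $R$.
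\item[(3)]
$R$ contains no product. Hence $\dim R\cap(W\ot W)\leq 1$ for every
two-dimensional subspace $W\subset V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\Omega=(V\ot R)\cap(R\ot V)$. The Koszul resolution is
$$0\to T\ot\Omega\to T\ot R\to T\ot V\to T\to\Bbbk\to 0.$$
By regularity, $\Hom_T(-,T)$ turns it into the minimal resolution of a
shift of the right module $\Bbbk$. So $\dim\Omega=1$ and
$\dim R=\dim V=:N$, and the Hilbert series of $T$ is
$(1-Nt+Nt^2-t^3)^{-1}$. If $N\geq4$, its coefficients grow exponentially.
If $N\leq2$, a zero coefficient precedes a nonzero one, which is
impossible as $V$ generates $T$. Thus $N=3$ and the series is $(1-t)^{-3}$.

(2) Expand $\omega=\sum v'_nr'_n$ along a basis $r'_1,r'_2,r'_3$ of $R$.
Then $\Ext^3_T(\Bbbk,T)\cong T/\sum v'_nT$. This space is
one-dimensional, so the $v'_n$ span $V$. Hence $\omega\in V\ot R$ has
rank three, which is the assertion.

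(3) The first claim follows from (A). For the second, view $W\ot W$ as
the space of $2\times2$ matrices. The determinant has a nontrivial zero
on any two-dimensional subspace, and a matrix of rank one is a product.
\end{proof}

\begin{lemma}
\label{lem1.2}
Let $U$ act homogeneously on a connected graded algebra $T$ generated
by $V=T_1$.
\begin{enumerate}
\item[(1)]
The action is inner-faithful if and only if $u(V)\neq0$.
\item[(2)]
If $u(V)\neq0$ and $\dim V\leq3$, then $V$ is isomorphic to $M(3,i)$,
$M(2,i)$ or $M(2,i)\oplus M(1,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u(V)=0$, then the derivation $u$ kills $T$, and so does the Hopf
ideal $(u)$. If $u(V)\neq0$, then $u$ and $w$ do not commute on $V$. So
they are linearly independent operators, and (C) applies.

(2) By \eqref{E0.1.1}, $w$ is diagonalizable with eigenvalues in
${\mathbb Z}_p$, while $u$ is nilpotent and raises eigenvalues by one. If
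$u^2(V)\neq0$, then $p\geq3$, and an eigenvector $x_1$ with
$u^2(x_1)\neq0$ generates $V\cong M(3,i)$. Otherwise $u$ has rank one.
Take an eigenvector $x_1$ with $x_2:=u(x_1)\neq0$ and, if $\dim V=3$,
complete $x_2$ to an eigenbasis $x_2,y$ of $\ker u$.
\end{proof}

For $V$ as in Lemma \ref{lem1.2}(2), $u$ and $w$ act on
$\Bbbk\langle V\rangle$ as derivations. An element of $V^{\ot n}$ is a
{\it weight vector}, of {\it weight} $r\in{\mathbb Z}_p$, if $w$
multiplies it by $ni+r$. Thus $x_1,x_2,x_3,y$ have weights $0,1,2,j-i$,
and weights add under multiplication. Let $\rho$ be the rotation
$vv'v''\mapsto v''vv'$ of $V^{\ot3}$.

\begin{lemma}
\label{lem1.3}
Assume the hypotheses of Theorem {\rm\ref{thm0.3}} and fix a standard
basis of $V$. Then $\omega$ and $\rho(\omega)$ are weight vectors of the
same weight, and each of them has the form
\begin{align}
\label{E1.3.1}\tag{E1.3.1}
&x_3f-x_2u(f)+x_1u^2(f), && u^3(f)=0, &&\text{if } V=M(3,i),\\
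\label{E1.3.2}\tag{E1.3.2}
&x_2f-x_1u(f)+yh, && u^2(f)=u(h)=0, &&\text{otherwise},
\end{align}
for some weight vectors $f,h\in R$.
\end{lemma}

\begin{proof}
Since $R$ is a $U$-module, so is the line $\Bbbk\omega$. Hence $\omega$ is
a weight vector and $u(\omega)=0$. The same holds for $\rho(\omega)$,
because $\rho$ commutes with $u$ and $w$. Both tensors lie in $V\ot R$.
The assertion now follows from
\begin{align*}
u(x_1r_1+x_2r_2+x_3r_3)&=x_1u(r_1)+x_2(r_1+u(r_2))+x_3(r_2+u(r_3)),\\
u(x_1r_1+x_2r_2+yr_3)&=x_1u(r_1)+x_2(r_1+u(r_2))+yu(r_3)
\end{align*}
in the two respective cases.
\end{proof}

\section{Classification of the $U$-actions}
\label{sec2}

\begin{proof}[Proof of Proposition \ref{pro0.2}]
The algebra $T$ has two generators and one quadratic relation $r$, and it
is a domain by (A). By Lemma \ref{lem1.2}, $T_1=M(2,i)$. The kernel of
$u$ on $T_1\ot T_1$ is spanned by $[x_2,x_1]$ and $x_2^2$, which have
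different weights. Since $r$ is a weight vector in this kernel and is
not a product, $T=\Bbbk[x_1,x_2]$. The derivation
$u=x_2\,\partial/\partial x_1$ has kernel $\Bbbk[x_1^p,x_2]$, and $w$
multiplies $x_1^{pl}x_2^n$ by $n(i+1)$. This gives $T^U$.
\end{proof}

Until the end of Lemma \ref{lem2.4} we assume the hypotheses of Theorem
\ref{thm0.3}. ``Case $(n)$'' refers to the list in that theorem.

\begin{lemma}
\label{lem2.1}
If $V=M(3,i)$, then case {\rm(1)} or {\rm(2)} holds.
\end{lemma}

\begin{proof}
Here $p\geq3$. Write $\omega$ as in \eqref{E1.3.1}, so that
$f,u(f),u^2(f)$ is a basis of $R$. If $l+n\geq4$, then
$u^2(x_lx_n)\in\Bbbk x_3^2$. Since $u^2(f)$ is neither zero nor a product,
one of $x_1^2$, $x_1x_2$, $x_2x_1$ occurs in $f$. As $f$ is a weight
vector, up to a scalar it is
$$\text{(I)}\quad x_1^2+dx_2x_3+ex_3x_2\qquad\text{or}\qquad
\text{(II)}\quad ax_1x_2+bx_2x_1+dx_3^2,$$
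where $(a,b)\neq(0,0)$, and $d=e=0$ unless $p=3$. We claim that (I) is
impossible and that $a+b=0$ in (II).

If $p>3$, then $u^3(f)$ equals $3(x_2x_3+x_3x_2)$ in (I) and
$3(a+b)x_3^2$ in (II). The claim follows from $u^3(f)=0$.

Let $p=3$. The weights of $f,u(f),u^2(f)$ are distinct. So when
$\rho(\omega)$ is written in the form \eqref{E1.3.1}, the coefficient of
$x_3$ is a multiple $\lambda f$ of $f$, and therefore
$\rho(\omega)=\lambda\omega$. Now $\rho^3=1$ gives $\lambda^3=1$, that is,
$\lambda=1$. Thus words that are rotations of each other have equal
coefficients in $\omega$. In (II), the words $x_3x_1x_2$ and $x_2x_3x_1$
give $a=-b$. In (I), the words $x_3x_2x_3$ and $x_3x_3x_2$ give $d=e$, so
$$u(f)=x_1x_2+x_2x_1-dx_3^2,\qquad u^2(f)=x_1x_3+x_3x_1-x_2^2.$$
Choose $\mu\in\Bbbk$ with $\mu^3=-d$. Then $R$ contains the product
$$f+\mu u(f)-\mu^2u^2(f)=(x_1+\mu x_2-\mu^2x_3)^2,$$
a contradiction. This proves the claim.

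We may therefore take $f=[x_2,x_1]+dx_3^2$. Then $u(f)=[x_3,x_1]$ and
$u^2(f)=[x_3,x_2]$. If $d=0$, this is case (1). Otherwise $p=3$, and
multiplying $u$ by a cube root of $d$ gives case (2).
\end{proof}

\begin{convention}
\label{con2.2}
When $V=M(2,i)\oplus M(1,j)$, we write
$$x=x_1,\qquad z=x_2,\qquad m=j-i,\qquad W=\Bbbk y\oplus\Bbbk z.$$
So $x,z,y$ have weights $0,1,m$, and a change of basis can scale them
independently. For $\kappa\in\Bbbk$, $v,v'\in W$ and $f_0\in W\ot W$,
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
u(\kappa x^2+xv+v'x+f_0)=\kappa(xz+zx)+zv+v'z.
\end{equation}
Hence the kernel of $u$ on $V\ot V$ is
$$K:=\Bbbk\cdot[z,x]\oplus(W\ot W).$$
By Lemmas \ref{lem1.1} and \ref{lem1.3}, $R$ has a basis of weight
vectors $f,g,h$ with
$$\omega=zf-xg+yh,\qquad g=u(f),\qquad g,h\in K.$$
\end{convention}

\begin{lemma}
\label{lem2.3}
If $x^2$ does not occur in $f$, then one of cases {\rm(3)--(7)} holds.
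\end{lemma}

\begin{proof}
By \eqref{E2.2.1}, $g$ is a combination of $yz$, $zy$ and $z^2$. It is
not a product, so after scaling $\omega$ we have
$$g=yz-qzy-\theta z^2,\qquad q\neq0.$$
If $\theta\neq0$, then $m=1$ by weights. If moreover $q\neq1$, replacing
$y$ by $y-\theta(1-q)^{-1}z$ removes $\theta$. So we may assume that
either $\theta=0$, or $q=1$ and $m=1$.

Since $g\in W\ot W$, Lemma \ref{lem1.1}(3) shows that $h\notin W\ot W$.
So $[z,x]$ occurs in $h\in K$. Also $f\equiv yx-qxy-\theta xz$ modulo
$K$, as $u$ sends both sides to $g$. By elimination, $R$ has a basis
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
g,\qquad yx-qxy-\theta xz+f_1,\qquad [z,x]+h_1,
\end{equation}
with $f_1,h_1$ in the span of $z^2,zy,y^2$. Since $R$ is stable under $w$,
we may replace the last two elements by their components of weights $m$
and $1$. The weights of $z^2,zy,y^2$ are $2,m+1,2m$, so
\begin{equation}
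\label{E2.3.2}\tag{E2.3.2}
\begin{gathered}
f_1=\alpha z^2+\beta y^2,\qquad h_1=\gamma zy+\delta y^2,\\
(m-2)\alpha=m\beta=m\gamma=(2m-1)\delta=0.
\end{gathered}
\end{equation}
If $\theta\neq0$, then $m=1$ forces $f_1=h_1=0$, and scaling $y$ gives
case (3).

Let $\theta=0$ and put $F=yx-qxy$ and $H=[z,x]$. In the free algebra,
$$Fz-qzF+yH-q^2Hy=gx-qxg.$$
In $T$ we have $F=-f_1$, $H=-h_1$ and $yz=qzy$. Therefore, in $T$,
\begin{equation}
\label{E2.3.3}\tag{E2.3.3}
\begin{aligned}
0&=f_1z-qzf_1+yh_1-q^2h_1y\\
&=(1-q)\bigl(\alpha z^3+q(\gamma-\beta)zy^2+(1+q)\delta y^3\bigr).
\end{aligned}
\end{equation}
The relations \eqref{E2.3.1} move $x$ to the right of $y$ and $z$, and $y$
to the right of $z$. So the ten monomials $z^{n_1}y^{n_2}x^{n_3}$ of
degree three span $T_3$. By Lemma \ref{lem1.1}(1) they are a basis, whence
\begin{equation}
\label{E2.3.4}\tag{E2.3.4}
(1-q)\alpha=(1-q)(\gamma-\beta)=(1-q^2)\delta=0.
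\end{equation}

It remains to read off the solutions of \eqref{E2.3.2} and \eqref{E2.3.4}.
If $\alpha\neq0$, then $q=1$, $m=2$ and $2\beta=2\gamma=3\delta=0$.
Scaling $y$ so that $\alpha=1$ gives case (7). Now let $\alpha=0$ and put
$a=-q$. If $m(2m-1)\neq0$, we have case (4). If $2m=1$, then
$\beta=\gamma=0$, and scaling $y$ so that $\delta\in\{0,1\}$ gives case
(5). If $m=0$, then $\delta=0$, and scaling $y$ so that
$\gamma\in\{0,1\}$ gives case (6).
\end{proof}

\begin{lemma}
\label{lem2.4}
If $x^2$ occurs in $f$, then one of cases {\rm(8)--(10)} holds.
\end{lemma}

\begin{proof}
Scale $\omega$ so that $f=x^2+xv+v'x+f_0$ as in \eqref{E2.2.1}. Then
$0=u(g)=2z^2$, so $p=2$. Now $f$ has weight $0$ and $\omega$ has weight
$1$. The elements $v,v'\in W$ have weight $0$, so they lie in $\Bbbk y$.
Replacing $x$ by $x+v'$, we may assume that $v'=0$. Thus
$$f=x^2+xv+f_0,\qquad g=[z,x]+zv,\qquad h=\lambda[z,x]+h_0,$$
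with $v\in\Bbbk y$, $\lambda\in\Bbbk$ and $f_0,h_0\in W\ot W$. Lemma
\ref{lem1.3}, applied to $\rho(\omega)$, provides $f',h'\in R$ with
\begin{equation}
\label{E2.4.1}\tag{E2.4.1}
zf+xg+yh=\omega=f'z+u(f')x+h'y.
\end{equation}
The words ending in $x$ give $u(f')=[z,x]+\lambda yz$. This element lies
in $u(R)=\Bbbk g$, so $v=0$ and $\lambda=0$. Hence
$$f=x^2+f_0,\qquad g=[z,x],\qquad R\cap(W\ot W)=\Bbbk h.$$
The remaining words of \eqref{E2.4.1} give $x^2z+zf_0+yh=f'z+h'y$. So
$f'-f$ and $h'$ lie in $W\ot W$, and are therefore multiples of $h$.
We conclude that
\begin{equation}
\label{E2.4.2}\tag{E2.4.2}
\omega_0:=zf_0+yh=f_0z+h\ell\qquad\text{for some }\ell\in W.
\end{equation}
Let $\bar h$ be the image of $h$ in the commutative polynomial ring
$\Bbbk[y,z]$. In that ring \eqref{E2.4.2} reads $(y-\ell)\bar h=0$. So
there are two possibilities.

First suppose $\bar h=0$, that is, $h=s[y,z]$ with $s\neq0$. The word
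$y^2z$ in \eqref{E2.4.2} shows that $y^2$ has coefficient $s$ in $f_0$. So
$$f\equiv x^2+sy^2+czy+ez^2\pmod{\Bbbk h},$$
and $c=0$ if $m=0$, by weights. Scale $y$ and $z$ so that $s=1$ and
$c\in\{0,1\}$. This is case (8) if $m=0$, and case (9) with $b=0$ if $m=1$.

Now suppose $\bar h\neq0$. Then $\ell=y$, so $\rho(\omega_0)=\omega_0$.
Two words of length three in $y,z$ that contain $z$ the same number $n$ of
times are rotations of each other. They therefore have the same
coefficient $s_n$ in $\omega_0$, and
\begin{equation}
\label{E2.4.3}\tag{E2.4.3}
h=s_0y^2+s_1[y,z]+s_2z^2,\qquad f=x^2+s_1y^2+s_2[y,z]+s_3z^2.
\end{equation}
As $\bar h\neq0$, one of $y^3$ and $yz^2$ occurs in $\omega$. Both have
weight $m$, so $m=1$.

If $s_0=0$, then $s_2\neq0$, and $s_1\neq0$ because $h$ is not a product.
Scale $y$ so that $h$ is a multiple of $[y,z]+z^2$, use $h$ to remove $z^2$
from $f$, and scale $x$. This gives case (10a).

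If $s_0\neq0$, replace $y$ by $y+s_1s_0^{-1}z$, which is allowed since
$m=1$. The tensors $h$ and $\omega_0$ do not change, so \eqref{E2.4.3}
holds in the new basis, now with $s_1=0$. Then $s_2\neq0$ because $h$ is
not a product. Scale $y$ so that $h$ is a multiple of $y^2+z^2$, use $h$ to
remove $z^2$ from $f$, and scale $x$. This gives case (10b).
\end{proof}

The last lemma is needed only for the converse.

\begin{lemma}
\label{lem2.5}
Every algebra listed in Theorem {\rm\ref{thm0.3}} is obtained from $\Bbbk$
by three graded Ore extensions as in {\rm(B)}.
\end{lemma}

\begin{proof}
Case (1) is clear. In each other case we rewrite the relations as those of
$C[s;\sigma,D]$, where $C$ is a polynomial ring in two variables, a quantum
plane or a Jordan plane. Each such $C$ is an Ore extension of a polynomial
ring in one variable. Unless stated otherwise, $\sigma$ fixes the
generators of $C$ and $D$ kills them. We have to check that $D$ respects
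the relation of $C$. This is automatic if $C$ is commutative and
$\sigma=1$. We use Convention \ref{con2.2}.

In case (2), adjoin $x_1$ to $\Bbbk[x_2,x_3]$ with $D(x_2)=x_3^2$. In case
(3), adjoin $y$ to $\Bbbk[x,z]$ with $D(x)=xz$ and $D(z)=z^2$.

In cases (4)--(7) the relations have the form \eqref{E2.3.1}, with
$\theta=0$, and satisfy \eqref{E2.3.2} and \eqref{E2.3.4}. Adjoin $x$ to
$\Bbbk\langle y,z\rangle/(yz-qzy)$ with
$$\sigma(y)=q^{-1}y,\qquad D(y)=q^{-1}f_1,\qquad D(z)=h_1.$$
Then $qD(yz-qzy)$ is the expression in \eqref{E2.3.3}, which vanishes by
\eqref{E2.3.4}.

In case (8), and in case (9) with $b=0$, put $v=x+y$ and adjoin $x$ to
$\Bbbk[v,z]$ with $\sigma(v)=v+cz$ and $D(v)=v^2+czv+ez^2$, where $c=0$ in
case (8). Here $D([v,z])=[D(v),z]=0$.

In case (10a), put $v=x+y$ and adjoin $x$ to
$\Bbbk\langle v,z\rangle/([v,z]+z^2)$ with $D(v)=v^2+cz^2$. Here
$D([v,z]+z^2)=[v^2,z]=[v,z^2]=2z^3=0$.

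In case (9) with $b=1$, put $v=x+\sqrt{e}\,z$ and adjoin $z$ to
$\Bbbk\langle v,y\rangle/(v^2+y^2)$ with $D(y)=y^2$. The base is a Jordan
plane since $v^2+y^2=(v+y)^2+[v+y,y]$, and $D(v^2+y^2)=2y^3=0$. Finally, the
substitution $y\mapsto y+z$ turns case (10b) into this case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
By Lemmas \ref{lem1.1}(1) and \ref{lem1.2}, $V$ is $M(3,i)$ or
$M(2,i)\oplus M(1,j)$. Lemma \ref{lem2.1} treats the first module, and
Lemmas \ref{lem2.3} and \ref{lem2.4} treat the second.

Conversely, each listed algebra is noetherian Koszul AS regular of global
dimension three by Lemma \ref{lem2.5} and (B). Case (1) carries the action
induced from $V$. In the other cases, the conditions on $p,i,j$ make every
listed relation a weight vector, and $u$ sends it to zero or to another
listed relation. So the $U$-action on $\Bbbk\langle V\rangle$ descends to
$T$. It is inner-faithful by Lemma \ref{lem1.2}(1).
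\end{proof}

\section{Observations and remarks}
\label{sec3}

\begin{observation}
\label{obs3.1}
The value $(b,c)=(0,0)$ cannot be removed from case (9). To see this, let
$\bar R$ be the image of $R$ in the commutative polynomial ring $\Bbbk[V]$.
For this value, $\bar R$ is spanned by $(x_1+y+\sqrt{e}\,x_2)^2$. The
module $V$ determines $i$ and $j$, and the only cases with $p=2$ and
$i\neq j$ are (1), (3), (4), (9) and (10). In case (9) with $(b,c)=(0,1)$,
the space $\bar R$ is spanned by $x_1^2+x_2y+y^2+ex_2^2$, which is not a
square. In all the others $\dim\bar R$ is $0$ or $2$.

The missing value does satisfy the regularity conditions stated in
\cite[Lemma 3.8(3)]{CWZ}. It is lost only in the normalization at the end
of that statement.
\end{observation}

\begin{remark}
\label{rem3.2}
We close with three comments on the list.
\begin{enumerate}
\item[(1)]
Rescaling has to be counted as a change of basis. For fixed $u$, the
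standard basis of $M(3,i)$ is unique up to a common scalar. So the
coefficient $d$ at the end of the proof of Lemma \ref{lem2.1} could not
otherwise be made equal to $1$.
\item[(2)]
Case (9) with $(b,c)=(1,0)$ is redundant. When $p=2$ and $i\neq j$, the
substitution $y\mapsto y+x_2$ is a $U$-module automorphism of $V$, and it
identifies this case with (10b).
\item[(3)]
Let $H$ be a Hopf algebra that contains $U$ as a Hopf subalgebra and acts
inner-faithfully and homogeneously on $T$. Since $HuH$ is a nonzero Hopf
ideal, $u(T_1)\neq0$. By Lemma \ref{lem1.2}(1), Proposition \ref{pro0.2}
and Theorem \ref{thm0.3} apply to the restricted action. This recovers
\cite[Proposition 0.4 and Corollary 0.6]{CWZ}.
\end{enumerate}
\end{remark}

\end{document}
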